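# Fixed points of circle actions on unitary manifolds

Claude

*Autonomous unpublished manuscript*

# Introduction

## 0.1 Motivation: how few fixed points can there be?

A Hamiltonian circle action on a closed symplectic manifold of dimension $2n$ has at least $n+1$ fixed points, by Morse theory. A smooth circle action needs no such number, since every $S^{2n}$ can be rotated about two poles. Between these extremes lie the *unitary* manifolds, those with a complex structure on the stable tangent bundle.

The rotating sphere is unitary, but it bounds a ball. In 1979 Kosniowski proposed that once boundaries are excluded, the number of fixed points must again grow linearly with the dimension.

## 0.2 Statement of the problem

Throughout, $M$ is a closed unitary manifold of dimension $2n>0$. It carries a circle action which preserves the unitary structure and has a finite number $m$ of fixed points.

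**Problem 1** (Kosniowski [Kos2]). *Suppose that $M$ is not a boundary. Is $m$ bounded below by an increasing linear function of $\dim M$?*

"Boundary" can be read equivariantly or not. Section 5.2 shows that the two readings give the same problem.

Kosniowski proved that $m=2$ forces dimension $2$ or $6$. Linear bounds are known under additional hypotheses:

- If $c_1^n[M]\neq0$, then $m\ge n+1$ (Hattori [Hat]). This was extended by Pelayo and Tolman [Pe,To] and by Li and Liu [Li,Li].
- Lü and Tan [Lü,Ta] treated actions of a torus of half the dimension of $M$.

Lü and Musin [Lü,Mu] approached the problem through the rigidity of the $\chi_y$-genus.

A special difficulty of unitary manifolds is that each fixed point carries a sign. The contributions of different fixed points can therefore cancel, and the top Chern number can be zero. Our first theorem makes no assumption on these signs. Let $\gamma(M)$ be the greatest common divisor of the Chern numbers of $M$.

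**Theorem A.** *If $M$ is not a unitary boundary, then*
$$m\ \ge\ \frac{n}{700\,\gamma(M)^{1/n}}.$$

Thus Problem 1 has a positive answer on any class of manifolds possessing a non-zero Chern number of at most exponential size. For manifolds with non-zero $\chi_y$-genus, no condition on size is needed.

**Theorem B.** *If the polynomial $\chi_y(M)$ is not identically zero, then*
$$m>\frac{\dim M}{40}.$$

Theorem B applies whenever the Todd genus, the signature or the top Chern number is non-zero. In particular it applies when $m$ is odd, and when $m>0$ and all signs are positive, as on an almost complex manifold.

These theorems do not settle Problem 1 in full. Our third result shows that the remaining case contains a Diophantine question, about ideal symmetric solutions of the Prouhet–Tarry–Escott problem [Bo,In].

**Theorem C.** *Let $\ell\ge5$ be odd. Let $a_1,\dots,a_\ell$ be pairwise coprime non-zero integers with*
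$$a_1^k+\dots+a_\ell^k=0\qquad\text{for all odd }k<\ell. \tag{1}$$
*Then there is a closed unitary $S^1$-manifold of dimension $2\ell+6$ which has exactly eight fixed points and is not a unitary boundary.*

Consequently any proof that $m\to\infty$ with the dimension, for all non-bounding $M$, would show that such solutions of (1) exist for only finitely many $\ell$.

## 0.3 Structure and results

Part I states the classical theorems that we use, and Part II contains the proofs.

In Section 3 we note that the characteristic classes of $M$ are numerically non-trivial in at most $m$ degrees. We then apply the Riemann–Roch theorem to products of Adams operations on the tangent bundle. This shows that gaps between those degrees force all Chern numbers to be highly divisible (Theorem 3.4), and Theorem A follows.

In Section 4 we compare this divisibility with the small coefficients of the $\chi_y$-genus and obtain Theorem B. In Section 5 we close up manifolds with free boundary and prove Theorem C.

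# Part I. General facts

## 1. Unitary manifolds

### 1.1 Chern numbers

Let $\Lambda$ be the graded ring of symmetric functions with rational coefficients. Write $c_k$ for the elementary symmetric functions and $s_k$ for the power sums, both of degree $k$. For a sequence $\omega=(d_1,\dots,d_r)$ of positive integers put
$$s_\omega=s_{d_1}\cdots s_{d_r},\qquad |\omega|=\sum d_i,\qquad z_\omega=\prod_i d_i\cdot\prod_k\mu_k!,$$
where $\mu_k$ is the number of entries equal to $k$.

One has $c_k=\sum\pm s_\omega/z_\omega$, the sum being over the partitions of $k$ [Macd, I.2]. Also $z_\omega z_{\omega'}$ divides $z_{\omega\cup\omega'}$. Hence:

**Lemma 1.1.** *Every monomial of degree $n$ in the $c_k$ is an integral linear combination of the functions $s_\omega/z_\omega$ with $|\omega|=n$.*

For $P\in\Lambda$ of degree $n$, let $P[M]$ be the integral over $M$ of $P$ evaluated on the Chern roots of the stable tangent bundle.

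**Theorem 1.2** (Milnor, Novikov; see [Sto]). *A closed unitary manifold bounds if and only if all its Chern numbers vanish. A closed unitary manifold $Z$ with a complex line bundle $\mathcal L$ bounds, together with the line bundle, if and only if all the numbers $\int_Z c_1(\mathcal L)^kP(TZ)$ vanish.*

### 1.2 Integrality

**Theorem 1.3** (Atiyah, Hirzebruch [At,Hi]). *For every $\eta\in K(M)$ the number $\int_M\operatorname{ch}(\eta)\operatorname{td}(M)$ is an integer.*

Let $\xi\in K(M)$ be the class of the stable tangent bundle, normalized to have rank zero. The Adams operations satisfy
$$\operatorname{ch}(\psi^k\xi)=\sum_{d\ge1}\frac{k^d s_d}{d!}\qquad(k\ge1). \tag{2}$$

### 1.3 The $\chi_y$-genus

Put $B(z)=z/(e^z-1)$. The $\chi_y$-genus is the genus with characteristic power series
$$Q(x)=x+B\big((1+y)x\big). \tag{3}$$
Its values at $y=-1,0,1$ are $c_n[M]$, the Todd genus and the signature.

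## 2. Circle actions

The tangent space at a fixed point $x$ is a complex representation of $S^1$ with non-zero weights $w_x=(w_{x,1},\dots,w_{x,n})$. We use the following notation:

- $e_x$ is the product of the weights;
- $\nu_x$ is the number of negative weights;
- $\varepsilon_x=\pm1$ compares the complex orientation of $T_xM$ with the orientation of $M$.

For $P\in\Lambda$ define
$$I(P)=\sum_x\varepsilon_x\frac{P(w_x)}{e_x}.$$
For homogeneous $P$ these sums are the equivariant characteristic numbers of $M$. The localization theorem [At,Bo], [Be,Ve] gives the following.

**Theorem 2.1.** *Let $P$ be homogeneous of degree $j$. Then $I(P)=0$ if $j<n$, and $I(P)=P[M]$ if $j=n$.*

**Theorem 2.2** ([Kos1], [Ha,Ta]; see also [Bu,Pa, Chapter 9]).
$$\chi_y(M)=\sum_x\varepsilon_x(-y)^{\nu_x}.$$

**Theorem 2.3** ([G,G,K, Appendix H]). *If $I(P)=0$ for all $P\in\Lambda$, then $M$ bounds equivariantly.*

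# Part II. New results

## 3. Chern numbers

In this section $M$ is not a unitary boundary, so that $\gamma(M)\ge1$.

### 3.1 The set of degrees $D$

**Definition 3.1.** Let $D\subset\{0,\dots,n\}$ be the set of those $j$ for which there are homogeneous $P,R\in\Lambda$, of degrees $j$ and $n-j$, with $(PR)[M]\ne0$.

The next lemma is a form of the Vandermonde argument of [Hat], [Pe,To] and [Li,Li].

**Lemma 3.2.** *The set $D$ has at most $m$ elements.*

*Proof.* Let $F_j\subset\mathbb Q^m$ be the span of the functions $x\mapsto P(w_x)$ with $P$ of degree at most $j$, and put $F_{-1}=0$.

Suppose that $F_j=F_{j-1}$. Then any $P$ of degree $j$ agrees at the fixed points with some $P'$ whose terms all have degree less than $j$. For $R$ of degree $n-j$, Theorem 2.1 gives
$$(PR)[M]=I(PR)=I(P'R)=0.$$
So $j\notin D$. An increasing filtration of $\mathbb Q^m$ starting from zero jumps at most $m$ times. $\square$

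### 3.2 A divisibility theorem

Fix a sequence $\omega=(d_1,\dots,d_r)$ with $|\omega|=n$ and $s_\omega[M]\neq0$. Its partial sums
$$0=\sigma_0<\sigma_1<\dots<\sigma_r=n$$
lie in $D$. Put $E=D\setminus\{\sigma_0,\dots,\sigma_r\}$. By Lemma 3.2,
$$r+|E|\le m-1. \tag{4}$$
For $d\in E$ let $i(d)$ be the index with $\sigma_{i(d)-1}<d<\sigma_{i(d)}$. Write $d^-=\sigma_{i(d)-1}$ and $d^+=\sigma_{i(d)}$.

We shall separate degrees by the eigenvalues of Adams operations, an idea which goes back to Adams and Atiyah [Ad,At]. Here we let the operations act on the initial segments of a product. Each element of $E$ is then used only twice, however many factors the product has.

**Proposition 3.3.** *For every positive integer $b$,*
$$\frac{s_\omega[M]}{d_1!\cdots d_r!}\ \prod_{d\in E}\big(b^{d^+}-b^{d}\big)\big(b^{d^-}-b^{d}\big)\ \in\ \mathbb Z .$$

*Proof.* For positive integers $k_1,\dots,k_r$ put
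$$\Phi(k_1,\dots,k_r)=\int_M\operatorname{ch}\big(\psi^{k_1}\xi\cdots\psi^{k_r}\xi\big)\operatorname{td}(M).$$
This is an integer by Theorem 1.3. By (2) it is the value of the polynomial
$$\Phi=\sum_{f}\frac{(s_f\cdot\operatorname{td}_{n-|f|})[M]}{f_1!\cdots f_r!}\;k_1^{f_1}\cdots k_r^{f_r},$$
where $f=(f_1,\dots,f_r)$ runs over the sequences of positive integers with $|f|\le n$.

Let $0=\tau_0<\tau_1<\dots<\tau_r$ be the partial sums of $f$. If the monomial $k^f$ occurs in $\Phi$, then every $\tau_i$ lies in $D$, by Definition 3.1.

For $0\le i\le r$ let $S_i$ be the operator on polynomials which multiplies the variables $k_1,\dots,k_i$ by $b$. Thus $S_ik^f=b^{\tau_i}k^f$. Define
$$\Pi=\prod_{d\in E}\big(S_{i(d)}-b^d\big)\big(S_{i(d)-1}-b^d\big).$$
We claim that $\Pi$ kills every monomial $k^f$ of $\Phi$ with $f\neq\omega$.

Suppose first that $\tau_i<\sigma_i$ for some $i$, and take the least such $i$. Then
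$$\sigma_{i-1}\le\tau_{i-1}<\tau_i<\sigma_i .$$
So $d=\tau_i$ lies in $E$ and has $i(d)=i$. The factor $S_{i(d)}-b^d$ kills $k^f$.

Otherwise $\tau_i\ge\sigma_i$ for all $i$, and in particular $\tau_r=n=\sigma_r$. Since $f\ne\omega$, there is a greatest $i$ with $\tau_i>\sigma_i$, and it satisfies $i<r$. Then
$$\sigma_i<\tau_i<\tau_{i+1}=\sigma_{i+1}.$$
So $d=\tau_i$ lies in $E$ and has $i(d)=i+1$. The factor $S_{i(d)-1}-b^d$ kills $k^f$.

This proves the claim. Therefore $(\Pi\Phi)(1,\dots,1)$ is the number in the statement. It is also an integral linear combination of values of $\Phi$ at positive integers, so it is an integer. $\square$

Write $v_p$ for the $p$-adic valuation and $\kappa(q)$ for the exponent of the group $(\mathbb Z/q)^\times$. Thus $\kappa(p^t)=(p-1)p^{t-1}$ for odd $p$, and $\kappa(2^t)=2^{t-2}$ for $t\ge3$.

**Theorem 3.4.** *For every prime $p$ and every integer $h\ge1$,*
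$$v_p\big(\gamma(M)\big)\ \ge\ n\left(\sum_{t=1}^{h}\frac1{p^t}-\sum_{t>h}\frac{2}{\kappa(p^t)}\right)-2h(m-1).$$

*Proof.* By Lemma 1.1 it is enough to prove this bound for $v_p(s_\omega[M]/z_\omega)$ whenever $s_\omega[M]\ne0$.

Choose $b\ge2$, prime to $p$, whose order modulo $p^t$ is $\kappa(p^t)$ for every $t$. For $p=2$ take $b=3$, and for odd $p$ take a primitive root modulo $p^2$. For $j\geq 1$ we then have
$$v_p(b^j-1)=\#\{t\ge1:\ \kappa(p^t)\text{ divides }j\}. \tag{5}$$

The integer $z_\omega$ divides $r!\,d_1\cdots d_r$. So Proposition 3.3 gives
$$v_p\!\left(\frac{s_\omega[M]}{z_\omega}\right)\ \ge\ \sum_{i=1}^r v_p\big((d_i-1)!\big)-v_p(r!)-\sum_{d\in E}\Big(v_p(b^{d^+-d}-1)+v_p(b^{d-d^-}-1)\Big). \tag{6}$$

We estimate the three terms in turn. By Legendre's formula,
$$\sum_i v_p\big((d_i-1)!\big)\ \ge\ \sum_i\sum_{t=1}^h\left\lfloor\frac{d_i-1}{p^t}\right\rfloor\ \ge\ \sum_i\sum_{t=1}^h\left(\frac{d_i}{p^t}-1\right)=n\sum_{t=1}^h\frac1{p^t}-hr .$$
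Next, $v_p(r!)\le r\le hr$.

For the last term, fix $t$ and count the $d\in E$ for which $\kappa(p^t)$ divides $d^+-d$. There are at most $|E|$ of them. There are also at most $n/\kappa(p^t)$ of them, because the interval $(\sigma_{i-1},\sigma_i)$ contains at most $d_i/\kappa(p^t)$. The same two bounds hold for $d-d^-$.

We use the first bound for $t\le h$ and the second for $t>h$. By (5), the last sum in (6) is at most
$$2h|E|+\sum_{t>h}\frac{2n}{\kappa(p^t)} .$$
Substituting these estimates in (6) and applying (4) proves the theorem. $\square$

Taking $h=5$ for $p=2$, and $h=1$ for odd $p$, we obtain:

**Corollary 3.5.** *We have*
$$v_2\big(\gamma(M)\big)\ge\frac{23}{32}\,n-10(m-1),$$
*and for every odd prime $p$,*
$$v_p\big(\gamma(M)\big)\ge\frac np-\frac{2n}{(p-1)^2}-2(m-1).$$

*Remark.* When $D=\{0,n\}$, Proposition 3.3 says that $(n-1)!$ divides $c_n[M]$, as in Bott's theorem for spheres. Integrality has been used in a related way for almost complex manifolds with sum of Betti numbers three [Al,Mi].

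### 3.3 Proof of Theorem A

Put $X=n/m$. We must show that $\gamma(M)^{1/n}\ge X/700$, so we may assume $X>700$. We use the estimates of Mertens and Chebyshev,
$$\sum_{p\le X}\frac{\log p}{p}\ge\log X-2,\qquad\sum_{p\le X}\log p\le X\log4 .$$
We also use $\tfrac12\log2+\tfrac13\log3<0.72$ and
$$\sum_{p\ge5}\frac{\log p}{(p-1)^2}\le\sum_{k\ge2}\frac{\log(2k+1)}{4k^2}\le\int_1^\infty\frac{\log(2x+1)}{4x^2}\,dx<\frac12 .$$

Summing Corollary 3.5 over the primes $5\le p\le X$ gives
$$\log\gamma(M)\ \ge\ n(\log X-2.72)-n-2mX\log4\ \ge\ n(\log X-6.5).$$
Since $e^{6.5}<700$, Theorem A is proved. $\square$

*Remark.* The action was used only through Lemma 3.2. For arguments of that kind, the estimate is optimal up to the constant.

Indeed, for odd $k$ the sphere $S^{2k}$ has a unitary structure with $c_k=\pm2(k-1)!$. The product of $r$ such spheres has $n=kr$, $|D|\le r+1$ and $\gamma^{1/n}\le k$.

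## 4. The $\chi_y$-genus

In this section $\chi_y(M)\ne0$, so $M$ is not a unitary boundary.

### 4.1 An upper bound for the divisibility

**Lemma 4.1.** *There is an integer $j$ with $0\le j\le m/2$ such that*
$$v_2\big(\gamma(M)\big)\le j+\log_2m+\log_2\binom nj .$$

*Proof.* The series
$$\frac1{B(2z)}=\sum_{i\ge0}\frac{2^iz^i}{(i+1)!}$$
has coefficients in $\mathbb Z_{(2)}$ and constant term $1$. Hence $B(2z)\in\mathbb Z_{(2)}[[z]]$.

Substitute $y=2u-1$ in (3). The characteristic series becomes $x+B(2ux)$, which has coefficients in $\mathbb Z_{(2)}[u]$. So every coefficient of the polynomial $\chi_{2u-1}(M)$ is a $\mathbb Z_{(2)}$-linear combination of Chern numbers. Its $2$-adic valuation is therefore at least $v_2(\gamma(M))$.

By Theorem 2.2,
$$\chi_{2u-1}(M)=\sum_x\varepsilon_x(1-2u)^{\nu_x}=\sum_j(-2)^j\beta_ju^j,\qquad\beta_j=\sum_x\varepsilon_x\binom{\nu_x}{j}.$$
Let $j$ be the least index with $\beta_j\ne0$. Since $\beta_j$ is a non-zero integer with $|\beta_j|\le m\binom nj$, the stated inequality holds.

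It remains to see that $j\le m/2$. Suppose that $j>m/2$. Then $\beta_0=0$, so there are $m/2$ fixed points of each sign. The two multisets
$$\{\nu_x:\varepsilon_x=1\}\quad\text{and}\quad\{\nu_x:\varepsilon_x=-1\}$$
have the same power sums in all degrees up to $m/2$. By Newton's identities they coincide. Then $\chi_y(M)=0$, a contradiction. $\square$

### 4.2 Proof of Theorem B

Suppose that $n\ge20m$. Corollary 3.5 gives
$$v_2\big(\gamma(M)\big)\ge\frac7{32}\,n+10 .$$

The integer $j$ of Lemma 4.1 is at most $n/40$. The binary entropy of $1/40$ is less than $0.1687$, so $\log_2\binom nj\le0.1687\,n$. Also $\log_2m\le m/2+1\le n/40+1$. Lemma 4.1 therefore gives
$$v_2\big(\gamma(M)\big)\le(0.025+0.025+0.1687)\,n+1<\frac7{32}\,n+1 .$$

The two estimates are incompatible. Hence $n<20m$, that is, $m>\dim M/40$. $\square$

## 5. Compactification

### 5.1 Closing up a free boundary

The sums $I(P)$ also make sense for a manifold with boundary. In the next lemma we collapse the boundary orbits, as in Lerman's cutting construction [Ler]. The resulting residue formula is that of Kalkman [Kal].

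**Lemma 5.1.** *Let $Y$ be a compact unitary $S^1$-manifold of dimension $2n$, with finitely many fixed points and with free action on $\partial Y$. Suppose that $I(P)=0$ for all $P$ of degree less than $n$. Then $Y$ is contained in a closed unitary $S^1$-manifold of the same dimension with no further fixed points.*

*Proof.* The quotient $Z=\partial Y/S^1$ is a closed unitary manifold of dimension $2n-2$. The boundary $\partial Y$ is the circle bundle of a line bundle $\mathcal L\to Z$, with $S^1$ acting by scalars.

Attach the disc bundle of $\mathcal L$ to $Y$. We get a closed unitary $S^1$-manifold whose fixed set consists of $Z$ and the fixed points of $Y$. The normal bundle of $Z$ has equivariant Euler class $z+c$, where $z$ generates $H^2(BS^1)$ and $c=c_1(\mathcal L)$.

Let $P$ be homogeneous of degree $n-1-k$, with $k\ge0$. The equivariant class $z^kP$ has degree less than the dimension, so its integral is zero. The localization theorem [At,Bo] gives
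$$0=I(P)\,z^{-1}\pm\int_Z\frac{z^k\,P(TZ\oplus\mathcal L)}{z+c},$$
where $\mathcal L$ contributes the Chern root $z+c$.

Expand the integrand in powers of $z^{-1}$. The coefficient of $z^{-1}$ is the value of the numerator at $z=-c$. Hence
$$\int_Z(-c)^kP(TZ)=\mp I(P)=0 .$$

By Theorem 1.2 the pair $(Z,\mathcal L)$ bounds. The circle bundle over a null-bordism is a free unitary $S^1$-manifold with boundary $\partial Y$. We attach it to $Y$ in place of the disc bundle. $\square$

### 5.2 The two meanings of boundary

**Proposition 5.2.** *Suppose that $M$ does not bound equivariantly. Then there is a closed unitary $S^1$-manifold $M'$ with $\dim M'\ge\dim M$ which has exactly $m$ fixed points and is not a unitary boundary.*

*Proof.* By Theorem 2.3 there is a least degree $N$ in which $I$ is non-zero, and $N\ge n$ by Theorem 2.1. If $N=n$, take $M'=M$.

If $N>n$, let $Y=M\times D^2$, where the disc is rotated with weight $1$. The action on $\partial Y$ is free. For homogeneous $P$, the value $P(w_x,1)$ is $P(w_x)$ plus symmetric functions of $w_x$ of lower degree. So the sums $I(P)$ of $Y$ agree with those of $M$ in all degrees up to $N$. In particular they vanish in degrees less than $n+1$.

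Lemma 5.1 now gives a closed manifold of dimension $2n+2$ with $m$ fixed points and the same $N$. After $N-n$ such steps we reach a manifold with a non-zero Chern number. $\square$

Theorem A thus applies to every $M$ which does not bound equivariantly. One replaces $n$ by $N$, and $\gamma(M)$ by the greatest common divisor of the equivariant Chern numbers of degree $N$.

### 5.3 Proof of Theorem C

Put $a=(a_1,\dots,a_\ell)$, $\pi=a_1\cdots a_\ell$ and $L=|\pi|$. For $\theta=\pm1$ let $V_\theta=\mathbb C^{\ell+2}$ have the weights
$$(\theta a_1,\dots,\theta a_\ell,1,1).$$
Write $D(V_\theta)$ and $S(V_\theta)$ for its unit ball and unit sphere. Let $\mathbb P(k)$ be $\mathbb{CP}^1$ with the action $t\cdot\zeta=t^k\zeta$.

**The manifold $Y$.** The weights of $V_\theta$ are pairwise coprime. So the only non-free orbits in $S(V_\theta)$ are the coordinate circles with $|a_i|>1$.

Let $U$ be a union of disjoint closed invariant tubular neighbourhoods of these circles. On the neighbourhood of the $i$-th circle define
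$$\varphi(v)=\left(\frac{v_i}{|v_i|}\right)^{L/(\theta a_i)} .$$
Then $\varphi(t\cdot v)=t^L\varphi(v)$, so the map
$$\mathbb P(L)\times U\to\mathbb P(2L)\times U,\qquad(\zeta,v)\mapsto(\varphi(v)\zeta,v)$$
is an equivariant diffeomorphism. It covers the identity of $U$ and is holomorphic on the fibres. It therefore preserves the unitary structures up to equivariant homotopy.

Use this map to glue $\mathbb P(2L)\times D(V_\theta)$ to the negative of $\mathbb P(L)\times D(V_\theta)$ along these parts of their boundaries. After smoothing the corners we obtain a compact unitary $S^1$-manifold $Y_\theta$. Every boundary point of $Y_\theta$ lies over a free orbit of $S(V_\theta)$, so the action on the boundary is free.

The manifold $Y=Y_1\sqcup Y_{-1}$ has dimension $2n$ with $n=\ell+3$. It has eight fixed points, indexed by $k\in\{1,2\}$ and $\eta,\theta\in\{\pm1\}$. The fixed point $(k,\eta,\theta)$ has weights $(\eta kL,\theta a,1,1)$ and sign $(-1)^k$.

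**The sums $I(P)$.** For homogeneous $P$, the function $P(x,a,1,1)$ is a linear combination of products $x^iR(a)$. Here $R$ is homogeneous and symmetric, and $i+\deg R\le\deg P$. Such a product contributes $\alpha_i\,\rho(R)$ to $I(P)$, where
$$\alpha_i=\sum_{k,\eta}(-1)^k(\eta kL)^{i-1}=\big(1+(-1)^{i-1}\big)\big(2^{i-1}-1\big)L^{i-1},\qquad\rho(R)=\frac{R(a)-R(-a)}{\pi}.$$
In the formula for $\rho$ we used that $\ell$ is odd.

We have $\alpha_0=\alpha_1=\alpha_2=0$ and $\alpha_3=6L^2$. By (1), the tuples $a$ and $-a$ have the same power sums in degrees less than $\ell$. So $\rho(R)=0$ when $\deg R<\ell$.

It follows that $I(P)=0$ whenever $\deg P<\ell+3=n$. By Lemma 5.1, $Y$ is contained in a closed unitary $S^1$-manifold $M$ with exactly eight fixed points.

**A non-zero characteristic number.** Take $P=s_3s_\ell$. Since $s_3(a)=0$, the only product which contributes is $x^3s_\ell(a)$. Newton's identities and (1) give $s_\ell(a)=\ell\pi$. Therefore
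$$(s_3s_\ell)[M]=6L^2\cdot2\ell\neq0,$$
and $M$ is not a unitary boundary. $\square$

*Example.* The tuple $(-8,-7,1,5,9)$ satisfies the hypotheses with $\ell=5$. It gives a non-bounding manifold of dimension $16$ with eight fixed points.

For every manifold constructed above, the fixed points with $k=1$ and $k=2$ cancel in Theorem 2.2. Thus $\chi_y(M)=0$, and Theorem B does not apply.

*Remarks.* 1. No congruence rules out the solutions required in Theorem C. Fix a prime $p$ and choose units $b_1,\dots,b_{(\ell-1)/2}\in\mathbb Z_p$ with distinct squares. For small non-zero $\delta\in\mathbb Z_p$, Hensel's lemma shows that
$$x\prod_i(x^2-b_i^2)-\delta$$
has all its roots in $\mathbb Z_p$. These roots are non-zero and satisfy (1), and only one of them is divisible by $p$.

2. Conversely, a manifold with few fixed points produces solutions of the Prouhet–Tarry–Escott problem. Let $M$ be non-bounding, and choose a multiset of weights $w_x$ whose occurrences have non-zero total sign. For each different multiset $w_{x'}$, let $k(x')$ be the least degree in which the power sums of $w_x$ and $w_{x'}$ differ.

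The sum $I$ is non-zero on the product $\prod_{x'}\big(s_{k(x')}-s_{k(x')}(w_{x'})\big)$. So $\sum k(x')\ge n$ by Theorem 2.1. Hence two distinct multisets of $n$ integers have equal power sums in all degrees below $n/(m-1)$.

If $m$ stayed bounded while $n\to\infty$, these would be solutions of size linear in the degree. The general constructions surveyed in [Bo,In] achieve only quadratic size.

# Conclusion

Kosniowski's linear bound holds for every unitary circle manifold with non-zero $\chi_y$-genus. It also holds for every family of non-bounding manifolds on which $\gamma^{1/n}$ is bounded.

A sequence of counterexamples with $n/m\to\infty$ must therefore have two properties:

- Eventually, for each $\nu$, it has equally many positive and negative fixed points with $\nu$ negative weights.
- The common divisor of its Chern numbers grows faster than any exponential in $n$.

We do not know whether such a sequence exists. By Theorem C, excluding it requires a proof that (1) has no pairwise coprime solution in non-zero integers for large odd $\ell$.

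# Bibliography

[Ad,At] J. F. Adams, M. F. Atiyah. K-theory and the Hopf invariant. *Quart. J. Math. Oxford* **17** (1966) 31–38.

[Al,Mi] M. Albanese, A. Milivojević. On the minimal sum of Betti numbers of an almost complex manifold. *Differential Geom. Appl.* **62** (2019) 101–108.

[At,Bo] M. F. Atiyah, R. Bott. The moment map and equivariant cohomology. *Topology* **23** (1984) 1–28.

[At,Hi] M. F. Atiyah, F. Hirzebruch. Riemann–Roch theorems for differentiable manifolds. *Bull. Amer. Math. Soc.* **65** (1959) 276–281.

[Be,Ve] N. Berline, M. Vergne. Classes caractéristiques équivariantes. Formule de localisation en cohomologie équivariante. *C. R. Acad. Sci. Paris* **295** (1982) 539–541.

[Bo,In] P. Borwein, C. Ingalls. The Prouhet–Tarry–Escott problem revisited. *Enseign. Math.* **40** (1994) 3–27.

[Bu,Pa] V. M. Buchstaber, T. E. Panov. *Toric topology.* Amer. Math. Soc., 2015.

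[G,G,K] V. Guillemin, V. Ginzburg, Y. Karshon. *Moment maps, cobordisms, and Hamiltonian group actions.* Amer. Math. Soc., 2002.

[Hat] A. Hattori. $S^1$-actions on unitary manifolds and quasi-ample line bundles. *J. Fac. Sci. Univ. Tokyo Sect. IA* **31** (1985) 433–486.

[Ha,Ta] A. Hattori, H. Taniguchi. Smooth $S^1$-action and bordism. *J. Math. Soc. Japan* **24** (1972) 701–731.

[Kal] J. Kalkman. Cohomology rings of symplectic quotients. *J. reine angew. Math.* **458** (1995) 37–52.

[Kos1] C. Kosniowski. Applications of the holomorphic Lefschetz formula. *Bull. London Math. Soc.* **2** (1970) 43–48.

[Kos2] C. Kosniowski. Some formulae and conjectures associated with circle actions. *Topology Symposium, Siegen 1979*, Lecture Notes in Math. 788, Springer, 1980, 331–339.

[Ler] E. Lerman. Symplectic cuts. *Math. Res. Lett.* **2** (1995) 247–258.

[Li,Li] P. Li, K. Liu. Circle action and some vanishing results on manifolds. *Internat. J. Math.* **22** (2011) 1603–1610.

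[Lü,Mu] Z. Lü, O. R. Musin. Rigidity of powers and Kosniowski's conjecture. *Sib. Èlektron. Mat. Izv.* **15** (2018) 1227–1236.

[Lü,Ta] Z. Lü, Q. Tan. Equivariant Chern numbers and the number of fixed points for unitary torus manifolds. *Math. Res. Lett.* **18** (2011) 1319–1325.

[Macd] I. G. Macdonald. *Symmetric functions and Hall polynomials.* Second edition, Oxford University Press, 1995.

[Pe,To] Á. Pelayo, S. Tolman. Fixed points of symplectic periodic flows. *Ergodic Theory Dynam. Systems* **31** (2011) 1237–1247.

[Sto] R. E. Stong. *Notes on cobordism theory.* Princeton University Press, 1968.
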